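\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amscd}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hol}{\mathcal{O}}
\newcommand{\cg}{\mathcal{C}^t_\Gamma}
\newcommand{\tg}{\mathcal{TC}^t_\Gamma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[Groups of composition operators]{Groups of composition operators
and exotic crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Jury showed that the composition operators coming from a non-elementary
Fuchsian group generate an extension of the boundary crossed product by the
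compacts. We extend his theorem to every positive real weight and to the
unit ball of every dimension, and we characterize the groups of disk
automorphisms for which the quotient is both the full and the reduced
crossed product. For the whole M\"obius group, and already for
$PSL_2(\Z[1/p])$, we prove that the quotient is neither. The obstruction to
the reduced norm comes from the Jacobi theta function.
\end{abstract}
\maketitle

\section{Introduction}

This paper asks how far a theorem of Jury on groups of composition operators
extends, and what happens beyond that range. For a group $\Gamma$ of
automorphisms of the disk $\D$, let $\mathcal C_\Gamma$ be the $C^*$-algebra
generated by the operators $C_\gamma f=f\circ\gamma$, $\gamma\in\Gamma$, on
$H^2$. Jury \cite{J1} proved that a non-elementary Fuchsian group gives an
exact sequence
\begin{equation}\label{E:jury}\begin{CD}
0 @>>> \K @>>> \mathcal C_\Gamma @>>> C(\partial\D)\rtimes\Gamma @>>> 0,
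\end{CD}\end{equation}
in which the full and reduced crossed products agree. He obtained the same
extension on the spaces with kernels $(1-z\bar w)^{-t}$, $t=2,3,\dots$.

The strongest later result we know is due to Salehi Sarvestani and Amini
\cite{SA}. They showed that, on $H^2$, the algebra $\mathcal C_\Gamma$
contains the shift whenever the orbit $\Gamma\cdot0$ lies in no diameter, and
deduced \eqref{E:jury} for all Fuchsian groups with such an orbit. Once the
shift is present, amenable groups are covered by a general isomorphism
theorem \cite{AL}; see \cite{J2} for cyclic groups, and \cite{KMM,Q} for
symbols which are not automorphisms. Moorhouse \cite{M} had shown earlier
that the algebra of the whole M\"obius group contains the shift, but none of
these results describes its quotient.

We work on the unit ball $\B\subset\mathbb C^d$, with boundary $\Sp$. For
real $t>0$ let $A^2_t$ be the Hilbert space with kernel
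$(1-\ip zw)^{-t}$. The values $t=1,d,d+1$ give the Drury--Arveson, Hardy and
Bergman spaces. For any subgroup $\Gamma$ of $G=\Aut(\B)$, let $\cg$ be the
$C^*$-algebra generated by the $C_\gamma$ on $A^2_t$. Let $\T$ be the
Toeplitz algebra, and let $\tg$ be generated by $\T$ and $\cg$. Giving
$\Gamma$ the discrete topology, we always have canonical surjections
\begin{equation}\label{E:maps}\begin{CD}
C(\Sp)\rtimes\Gamma @>\varphi>> \tg/\K @>\psi>> C(\Sp)\rtimes_r\Gamma
\end{CD}\end{equation}
from the full and onto the reduced crossed product
(Proposition~\ref{P:maps}). In these terms, Jury's conclusion is that
$\T\subset\cg$ and that $\varphi$ and $\psi$ are isomorphisms. Our first
theorem says exactly when this holds on the disk.

\begin{thm}\label{T:disk}
Let $\Gamma$ be any subgroup of $\Aut(\D)$ and let $t>0$; if $\Gamma$ is
finite, assume $t=1$. Then $\T\subset\cg$ if and only if $\Gamma\cdot0$ lies
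in no diameter. In that case the following are equivalent:
\begin{enumerate}
\item $\Gamma$ is not dense in $G$;
\item $\varphi$ and $\psi$ are isomorphisms, so that there is an exact
sequence
\[
0\longrightarrow\K\longrightarrow\cg\longrightarrow
C(\Sp)\rtimes\Gamma=C(\Sp)\rtimes_r\Gamma\longrightarrow0;
\]
\item $\cg$ is nuclear.
\end{enumerate}
\end{thm}

A Fuchsian group is non-elementary precisely when it is Zariski dense, and in
this form Jury's hypothesis suffices in all dimensions.

\begin{thm}\label{T:ball}
Let $d\ge1$ and $t>0$, and let $\Gamma$ be Zariski dense in the real
algebraic group $G=PU(d,1)$. Then $\T\subset\cg$, and each of the conditions
$(1)$--$(3)$ above holds if and only if $\Gamma$ is discrete.
\end{thm}

For dense groups one might still hope that \eqref{E:jury} holds for one of
the two crossed products. This is false.

\begin{thm}\label{T:exotic}
Let $d\ge1$ and $t>0$.
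\begin{enumerate}
\item[(a)] If $\Gamma$ contains a dense subgroup of $G$ represented by
matrices with algebraic entries, then $\varphi$ is not injective.
\item[(b)] Suppose that $\Gamma=G$, or that $d=1$ and $\Gamma$ contains a
conjugate of $PSL_2(\Z[1/p])$ for a prime $p$. Then neither $\varphi$ nor
$\psi$ is injective. Thus $\cg/\K$ is an exotic crossed product, lying
strictly between the full and the reduced one. In particular it is not simple.
\end{enumerate}
\end{thm}

Finally, Jury's comparison of the $Ext$ classes for different weights also
holds in this generality.

\begin{thm}\label{T:weights}
For $s,t>0$ there is a unitary $J:A^2_t\to A^2_s$ which, for every $\Gamma$,
carries $\tg$ onto $\mathcal{TC}^s_\Gamma$ and intertwines the two maps
$\varphi$. Hence the injectivity of $\varphi$ and of $\psi$ does not depend
on the weight, and for fixed $\Gamma$ the extensions in Theorems~\ref{T:disk}
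and~\ref{T:ball} are strongly unitarily equivalent.
\end{thm}

There are two main difficulties. The first is to show that $\cg$ is
irreducible. The arguments of \cite{J1,SA} depend on $C_\gamma C_\gamma^*$
being a polynomial in the shift and its adjoint, which fails for non-integer
$t$. We use instead the method of complex scaling, borrowed from the theory
of Schr\"odinger operators \cite{AC}. The second is to bound an essential
norm from below by more than the reduced norm. We do this by testing on the
theta function, guided by the classical fact that its Hecke eigenvalues are
not tempered (see \cite{Sh} for Hecke operators in half-integral weight).
Other parts of the theorems rest on earlier work. The inclusion
$\T\subset\cg$ for $d=t=1$ is the result of \cite{SA}, the non-amenability of
dense groups acting on the boundary goes back to \cite{CG,Z}, and
Theorem~\ref{T:exotic}(a) is a short deduction from the spectral gap theorem
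of \cite{BIS}.

Two points are left open. We do not know whether $\varphi$ by itself can be
injective for some dense group; part (a) excludes this only in the presence
of algebraic entries. For finite groups on the disk with $t\ne1$ we identify
the image of $\cg$ in the Calkin algebra (Proposition~\ref{P:image}), but do
not decide whether $\cg$ contains all of $\K$.

\section{Preliminaries}

The monomials are orthogonal in $A^2_t$, with
$\|z^\alpha\|^2=\alpha!/(t)_{|\alpha|}$, where $(t)_n=t(t+1)\cdots(t+n-1)$.
Write $M_f$ for multiplication by $f$, and put $T_i=M_{z_i}$ and
$N=\sum z_i\partial_i$. Then
\begin{equation}\label{E:adj}
T_i^*=(N+t)^{-1}\partial_i .
\end{equation}
Let $\T$ be the unital $C^*$-algebra generated by the $T_i$. By
\eqref{E:adj}, the operators $[T_i,T_j^*]$ and $I-\sum T_iT_i^*$ are compact,
and the joint kernel of the $T_i^*$ is spanned by the cyclic vector $1$.
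Together with unitary invariance, this gives the familiar facts that
$\K\subset\T$ and $\T/\K=C(\Sp)$. We write $\sigma:\T\to C(\Sp)$ for the
symbol map, $[X]$ for the class of $X$ in the Calkin algebra, and $\|X\|_e$
for its norm. Formula \eqref{E:adj} also gives
\begin{equation}\label{E:row}
\sum_{|\alpha|=n}\frac{n!}{\alpha!}\|T^{*\alpha}f\|^2
\le\max\Big(1,\frac{n!}{(t)_n}\Big)\|f\|^2\le C(n+1)\|f\|^2 .
\end{equation}
By Cauchy--Schwarz, $\|M_f\|\le C(n+1)^{d/2}\sup_\Sp|f|$ for $f$ homogeneous
of degree $n$. Let $\Hol$ be the space of functions holomorphic near
$\overline\B$. For $f\in\Hol$ it follows that $M_f\in\T$, with norm dominated
by the supremum of $|f|$ on any fixed larger ball.

Put $e_a(z)=(1-\ip za)^t$. For $\gamma\in G$ and $a=\gamma^{-1}(0)$, the
kernel $k$ of $A^2_t$ satisfies
\[
k(\gamma z,\gamma w)=(1-|a|^2)^{-t}e_a(z)\overline{e_a(w)}\,k(z,w)
\]
by \cite[Theorem 2.2.5]{R}. Therefore
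$W_\gamma=(1-|a|^2)^{t/2}M_{e_a}^{-1}C_\gamma$ is unitary, and we obtain the
factorization used in \cite{J1}:
\begin{equation}\label{E:factor}
R_\gamma:=C_\gamma C_\gamma^*=\frac{M_{e_a}M_{e_a}^*}{(1-|a|^2)^t}.
\end{equation}
Thus $\sigma(R_\gamma)=h_\gamma^t$, where
\[
h_\gamma(\zeta)=\frac{|1-\ip\zeta a|^2}{1-|a|^2}
=\lim_{z\to\zeta}\frac{1-|z|^2}{1-|\gamma z|^2},
\qquad h_{\eta\gamma}=(h_\eta\circ\gamma)\,h_\gamma .
\]
As functions of $\gamma$, the operator $R_\gamma$ is norm continuous, and
$C_\gamma$ and $C_\gamma^*$ are strongly continuous. We set
$U_\gamma=R_\gamma^{-1/2}C_\gamma$.

The canonical unitaries of a crossed product are denoted $u_\gamma$, so that
$u_\gamma fu_\gamma^*=f\circ\gamma^{-1}$, and the reduced norm is denoted
$\|\cdot\|_r$. The action of $\Gamma$ on $\Sp$ is topologically free, since
only the identity fixes a nonempty open subset of $\Sp$ pointwise. We need
the following four results.

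\begin{thm}[\cite{AS}]\label{T:as}
For a topologically free action of a discrete group on a compact space $X$,
every ideal of $C(X)\rtimes\Gamma$ meeting $C(X)$ trivially is contained in
the kernel of the map onto $C(X)\rtimes_r\Gamma$.
\end{thm}

\begin{thm}[{\cite[\S\S4.3, 4.4, 5.4]{BO}}]\label{T:amen}
The action of $\Gamma$ on $\Sp$ is amenable if and only if
$C(\Sp)\rtimes_r\Gamma$ is nuclear, and then the full and reduced crossed
products agree. The action is amenable if $\Gamma$ is solvable, or if
$\Gamma$ is discrete in $G$.
\end{thm}

\begin{thm}[\cite{BG}]\label{T:bg}
Every dense subgroup of a connected semisimple real Lie group contains a
dense free subgroup.
\end{thm}

\begin{thm}[{\cite[Corollary C]{BIS}}]\label{T:bis}
Let $\Delta$ be a dense subgroup of a connected simple Lie group $G$, whose
adjoint matrices have algebraic entries in some basis of the Lie algebra. Let
$\pi$ be the quasi-regular representation of $G$ on a compact homogeneous
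space, and let $\Omega$ be a neighborhood of the identity. There is a finite
set $F\subset\Delta\cap\Omega$ such that
$\frac1{2|F|}\sum_{\gamma\in F}(\pi(\gamma)+\pi(\gamma^{-1}))$ has norm at
most $1/2$ on a closed subspace of finite codimension.
\end{thm}

A Zariski dense subgroup $\Gamma$ of $G$ has three properties that we use.
It is discrete or dense, because the Lie algebra of its closure is an ideal.
No nonzero polynomial in $a,\bar a$ vanishes on $\Gamma\cdot0$. Finally, it
contains a loxodromic element \cite{P}, that is, one which a suitable Cayley
transform of $\B$ onto $\{\operatorname{Im}w_1>|w'|^2\}$ conjugates to
\begin{equation}\label{E:lox}
(w_1,w')\mapsto(r^2w_1,rUw'),\qquad 0<r<1,\quad U\text{ unitary}.
\end{equation}

\section{The Extensions $\cg$}

\subsection{The image in the Calkin algebra}
The first proposition follows Jury's argument for the disk.

\begin{prop}\label{P:maps}
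There are surjections \eqref{E:maps} whose composition is the canonical map,
such that $\varphi$ is the identity on $C(\Sp)$ and
\[
\varphi(u_{\gamma^{-1}})=[U_\gamma],\qquad
\varphi(h_\gamma^{t/2}u_{\gamma^{-1}})=[C_\gamma].
\]
\end{prop}

\begin{proof}
We have
$U_\gamma T_iU_\gamma^*=R_\gamma^{-1/2}M_{z_i\circ\gamma}R_\gamma^{1/2}$, so
$[U_\gamma]f[U_\gamma]^*=f\circ\gamma$ for $f\in C(\Sp)$. Since
$[C_\gamma]=h_\gamma^{t/2}[U_\gamma]$ and $C_\gamma C_\eta=C_{\eta\gamma}$,
the cocycle identity for $h$ gives $[U_\gamma][U_\eta]=[U_{\eta\gamma}]$. The
universal property yields $\varphi$. It is injective on $C(\Sp)$, so
Theorem~\ref{T:as} yields $\psi$.
\end{proof}

\begin{prop}\label{P:image}
Let $D_\Gamma\subset C(\Sp)$ be the $C^*$-algebra generated by the
$h_\gamma$, $\gamma\in\Gamma$.
\begin{enumerate}
\item $\T\subset\cg+\K$ if and only if $D_\Gamma=C(\Sp)$. If $\Gamma$ acts
amenably on $\Sp$, then $(\cg+\K)/\K\cong D_\Gamma\rtimes_r\Gamma$.
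\item If $d=1$ and $\Gamma\cdot0$ lies in a diameter, then
$D_\Gamma\ne C(\Sp)$.
\item If $d=1$ and $\Gamma\cdot0$ lies in no diameter, or if $\Gamma$ is
Zariski dense, then the linear span of the $h_\gamma$ contains the coordinate
functions.
\end{enumerate}
\end{prop}

\begin{proof}
The cocycle identity shows that $D_\Gamma$ is $\Gamma$-invariant. Hence the
image of $\cg$ is the closed span of the spaces $D_\Gamma[U_\gamma]$.
Applying $\psi$ and then the conditional expectation onto $C(\Sp)$, we see
that this span meets $C(\Sp)$ exactly in $D_\Gamma$. For an amenable action
$\psi$ is injective, and (1) follows.

When $d=1$ we have $h_{\mathrm{id}}=1$ and
$(1-|a|^2)h_\gamma=1+|a|^2-2\operatorname{Re}(\zeta\bar a)$. If the orbit
lies in a diameter, all these functions are invariant under reflection in
it. Otherwise their span contains $\operatorname{Re}\zeta$ and
$\operatorname{Im}\zeta$.

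Let $\Gamma$ be Zariski dense, and let $L$ be a linear functional on $C(\Sp)$
annihilating every $h_\gamma$. The polynomial
$a\mapsto L(|1-\ip\cdot a|^2)$ vanishes on the orbit, hence identically. Its
coefficient of $\bar a_i$ is $-L(\zeta_i)$, so $L(\zeta_i)=0$.
\end{proof}

\subsection{The disk}
Our aim here is the following.

\begin{prop}\label{P:disk}
If $\Gamma\subset\Aut(\D)$ is infinite and $\Gamma\cdot0$ lies in no
diameter, then $\T\subset\cg$ for all $t>0$.
\end{prop}

The tools are valid for every $d$. Call $X\in\T$ \emph{analytic} if the
function $X(\lambda)=\lambda^NX\lambda^{-N}$, $|\lambda|=1$, extends to a
holomorphic $\T$-valued function on an annulus around the unit circle.
Comparing matrix entries gives
\begin{equation}\label{E:scale}
\rho^NX=X(\rho)\rho^N\qquad\text{for $\rho<1$ close to $1$.}
\end{equation}
The operator $\rho^N$ is bounded, positive and injective, with range in
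$\Hol$. For $|\lambda|=1$ we have
$\sigma(X(\lambda))(\zeta)=\sigma(X)(\lambda\zeta)$. By analytic
continuation, $X(\rho)$ is compact if $X$ is, and
$\sigma(X(\rho))=\rho\,\sigma(X)$ if $\sigma(X)$ is complex linear.

The analytic operators form a $*$-algebra, with
$X^*(\lambda)=X(1/\bar\lambda)^*$. It contains $M_f$ for $f\in\Hol$, since
$M_f(\lambda)=M_{f(\lambda\,\cdot)}$. It is closed under the holomorphic
functional calculus, by the Cauchy integral formula and upper semicontinuity
of the spectrum. So $R_\gamma^{1/t}$ is an analytic element of $\cg$ with
symbol $h_\gamma$. In both cases of Proposition~\ref{P:image}(3), linear
combinations of these operators give
\begin{equation}\label{E:X}
\text{analytic }X_1,\dots,X_d\in\cg\quad\text{with}\quad\sigma(X_i)=\zeta_i .
\end{equation}

\begin{lem}\label{L:wold}
Let $X$ be analytic with $\sigma(X)=\ip\cdot\xi$, where $\xi\in\Sp$, and let
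$\rho$ be as in \eqref{E:scale}. If $M$ is a closed invariant subspace of $X$
and the spectrum of $X|_M$ lies in $\{|w|>\rho\}$, then $\dim M<\infty$.
\end{lem}

\begin{proof}
Since $\|X(\rho)\|_e=\rho$, the spectrum of $X(\rho)$ in $\{|w|>\rho\}$
consists of isolated eigenvalues of finite algebraic multiplicity. Choose
$r>\rho$ so that the circle $|w|=r$ avoids them and the spectrum of $X|_M$
lies outside this circle. The Riesz idempotent $E$ of $X(\rho)$ for
$\{|w|>r\}$ has finite rank. For $g\in M$, \eqref{E:scale} gives
\[
(I-E)\rho^Ng=X(\rho)^n(I-E)\rho^N(X|_M)^{-n}g .
\]
The right side tends to $0$ by the spectral radius formula. Thus $\rho^N$
embeds $M$ in the range of $E$.
\end{proof}

\begin{lem}\label{L:eigen}
If $\gamma$ is loxodromic, or is a parabolic automorphism of $\D$, then
$C_\gamma^*$ has no eigenvectors. If $\Gamma$ contains such an element, then
$\cg$ has no nonzero reducing subspace of finite dimension.
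\end{lem}

\begin{proof}
Suppose $C_\gamma^*v=\mu v$. Replacing $\gamma$ by its inverse if necessary,
assume $|\mu|\ge1$. The iterates $\gamma^n$ converge pointwise on $\B$ to
some $\xi\in\Sp$. Let $f$ be a polynomial with $f(\xi)=0$. Since
$M_{f\circ\gamma^n}=W_{\gamma^n}M_fW_{\gamma^n}^*$, we have
$\|f\circ\gamma^n\|\le\|M_f\|$, so $f\circ\gamma^n\to0$ weakly. But
$\ip{f\circ\gamma^n}v=\bar\mu^n\ip fv$, and hence $\ip fv=0$. Evaluation at
$\xi$ is unbounded on the polynomials, because $\sum(t)_n/n!=\infty$. Such
$f$ are therefore dense, and $v=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:disk}]
Let $X=X_1$ be as in \eqref{E:X}. It is a compact perturbation of $T_1$, so
$X-w$ is Fredholm of index $-1$ for $|w|<1$. In particular $[X,X^*]$ is a
nonzero compact operator in $\cg$. It suffices to prove that $\cg$ is
irreducible, for it then contains $\K$, and hence $T_1$.

Suppose first that $\Gamma$ has a hyperbolic (that is, loxodromic) or
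parabolic element. Let $M$ be a reducing subspace. The indices of $X-w$ on
$M$ and on $M^\perp$ are constant for $|w|<1$ and have sum $-1$. After
interchanging $M$ and $M^\perp$, we may assume that the index on $M$ is
nonnegative. Choose $r$ with $\rho<r<1$ so that the circle $|w|=r$ misses the
spectrum of $X(\rho)$. On this circle $X-w$ is injective by \eqref{E:scale},
so $X|_M-w$ is invertible. The circle thus splits $M$ into two spectral
subspaces for $X|_M$. The inner one is finite-dimensional, because the disk
$|w|\le r$ misses the essential spectrum. The outer one is finite-dimensional
by Lemma~\ref{L:wold}. Lemma~\ref{L:eigen} now gives $M=0$.

Otherwise all nontrivial elements of $\Gamma$ are elliptic, so they have a
common fixed point $b\in\D$, and $b\ne0$ by the hypothesis on the orbit.
Being infinite, $\Gamma$ is dense in the circle group fixing $b$. By strong
continuity, a projection $P$ commuting with $\cg$ commutes with all the
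composition operators of this circle group. Their joint eigenspaces are the
lines spanned by the functions $g_n=((b-z)/(1-\bar bz))^n$, $n\ge0$, which
have dense span. Thus $Pg_n=\epsilon_ng_n$ with $\epsilon_n\in\{0,1\}$. As
$\ip{g_n}{g_0}=b^n\ne0$, all the $\epsilon_n$ are equal, and $P$ is $0$ or
$I$.
\end{proof}

\subsection{The ball}
The index argument is special to one variable. In the ball we replace it by a
uniqueness property of the orbit.

\begin{lem}\label{L:unique}
Let $\Gamma$ be Zariski dense, and let $F$ be real analytic on a ball
$|a|<R$ with $R>1$. If $F$ vanishes on $\Gamma\cdot0$, then $F=0$.
\end{lem}

\begin{proof}
Choose a loxodromic $\gamma\in\Gamma$ and a Cayley transform $\kappa$ putting
it in the form \eqref{E:lox}. The map $\kappa^{-1}$ is biholomorphic near
$0$, and sends $0$ to the attracting fixed point of $\gamma$. Suppose
$F\ne0$. Give $w_1,\bar w_1$ weight $2$ and the other variables weight $1$,
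and let $F_m$ be the nonzero part of lowest weight $m$ in the Taylor series
of $F\circ\kappa^{-1}$ at $0$. For $a\in\Gamma\cdot0$ and $w=\kappa(a)$,
\[
0=r^{-nm}F(\gamma^na)=F_m(w_1,U^nw')+O(r^n)\qquad(n\to\infty).
\]
Since $U^n\to I$ along a subsequence, $F_m(w)=0$. So $F_m\circ\kappa$ is a
nonzero rational function of $a,\bar a$ vanishing on the orbit. This
contradicts Zariski density.
\end{proof}

\begin{lem}\label{L:vector}
Let $\Gamma$ be Zariski dense. Then $\cg$ contains a nonzero compact
operator, and every nonzero reducing subspace $M$ of $\cg$ contains a nonzero
element of $\Hol$.
\end{lem}

\begin{proof}
With $X_i$ as in \eqref{E:X}, put
\[
Y=\sum_{i,j}[X_i,X_j^*]^*[X_i,X_j^*]+\Big(I-\sum_iX_i^*X_i\Big)^2 .
\]
This is a positive, compact, analytic element of $\cg$. Suppose $Y|_M=0$. By
Fuglede's theorem the $X_i|_M$ are then commuting normal operators, and their
joint spectral measure lives on $\Sp$. For $\xi\in\Sp$, apply
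Lemma~\ref{L:wold} to $\sum\bar\xi_iX_i$. It shows that the spectral subspace
of $\{\zeta\in\Sp:|\ip\zeta\xi|>r\}$ is finite-dimensional for $r<1$ close to
$1$. Finitely many of these sets cover $\Sp$, so $\dim M<\infty$, contrary to
Lemma~\ref{L:eigen}.

Hence $M$ contains an eigenvector of $Y$ with eigenvalue $\mu>0$. By
\eqref{E:scale} and its adjoint, there are injections
\[
\ker(Y(\rho)^*-\mu)\xrightarrow{\ \rho^N\ }\ker(Y-\mu)
\xrightarrow{\ \rho^N\ }\ker(Y(\rho)-\mu).
\]
The outer spaces have the same finite dimension, since $Y(\rho)$ is compact.
So the first map is onto, and $\ker(Y-\mu)\subset\Hol$.
\end{proof}

\begin{prop}\label{P:ball}
If $\Gamma$ is Zariski dense, then $\T\subset\cg$ for all $t>0$.
\end{prop}

\begin{proof}
If $t$ is an integer, $M_{e_a}M_{e_a}^*$ is a polynomial in $a,\bar a$. By
\eqref{E:factor}, its image in the vector space $\mathcal B(A^2_t)/\cg$
vanishes on the orbit, hence identically. Its coefficient of $\bar a_i$ is
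$-tT_i$, so $T_i\in\cg$.

Now suppose $t$ is not an integer. By Lemma~\ref{L:vector} and \eqref{E:X},
it suffices to prove irreducibility. If $M$ is a nontrivial reducing
subspace, Lemma~\ref{L:vector} gives nonzero $g\in M$ and $g'\in M^\perp$ in
the range of $\rho^N$, for some $\rho<1$. Write
\[
e_a(z)=\sum_\alpha b_\alpha\bar a^\alpha z^\alpha,\qquad
b_\alpha=(-t)_{|\alpha|}/\alpha!\ne0 .
\]
Since $M_{e_a}^*\rho^N=\rho^NM_{e_{\rho a}}^*$, the function
\[
F(a)=\ip{M_{e_a}^*g}{M_{e_a}^*g'}
=\sum_{\alpha,\beta}b_\alpha b_\beta\,a^\alpha\bar a^\beta
\ip{T^{*\alpha}g}{T^{*\beta}g'}
\]
extends real analytically to $|a|<1/\rho$. It vanishes on the orbit by
\eqref{E:factor}, so Lemma~\ref{L:unique} gives
\begin{equation}\label{E:orth}
\ip{T^{*\alpha}g}{T^{*\beta}g'}=0\qquad\text{for all }\alpha,\beta .
\end{equation}
On the other hand, for $u=\rho^Nu_0$ and $v=\rho^Nv_0$ we have
\begin{equation}\label{E:defect}
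u(0)\overline{v(0)}=\sum_\alpha b_\alpha\ip{T^{*\alpha}u}{T^{*\alpha}v}.
\end{equation}
Indeed, $T^{*\alpha}\rho^N=\rho^{|\alpha|}\rho^NT^{*\alpha}$, so by
\eqref{E:row} both sides are bounded forms in $(u_0,v_0)$. On kernel
functions the identity reduces to $1=(1-\ip zw)^tk(z,w)$. Choose
$\beta,\beta'$ with $\ip g{z^\beta}\ne0$ and $\ip{g'}{z^{\beta'}}\ne0$, and
take $u=T^{*\beta}g$, $v=T^{*\beta'}g'$. The left side of \eqref{E:defect} is
then nonzero, while the right side vanishes by \eqref{E:orth}. This
contradiction finishes the proof.
\end{proof}

\subsection{Comparison of weights}

\begin{proof}[Proof of Theorem~\ref{T:weights}]
Let $J=\beta(N)$, where $\beta(n)=((s)_n/(t)_n)^{1/2}$. This is a unitary
from $A^2_t$ onto $A^2_s$, and
\begin{equation}\label{E:beta}
\frac{\beta(n+1)}{\beta(n)}=1+\frac{s-t}{2n}+O(n^{-2}).
\end{equation}
Thus $J$ intertwines the $T_i$ modulo $\K$. We must show the same for the
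$U_\gamma$. It is clear for unitary $\gamma$. The group $G$ is generated by
the unitaries and the flow $\gamma_r$ of the vector field
$V=\partial_1-z_1N$, so by Proposition~\ref{P:maps} it suffices to treat
$\gamma_r$. Write $C_r=C_{\gamma_r}$ on either space.

By \eqref{E:adj} and \eqref{E:beta}, the operator $B=JVJ^{-1}-V$ extends
boundedly to $A^2_s$, and
\[
B\in\tfrac{t-s}2(T_1+T_1^*)+\K .
\]
Put $B_r=C_rBC_{-r}$. The formulas
\[
C_rT_1C_{-r}=M_{z_1\circ\gamma_r},\qquad
C_rT_1^*C_{-r}=R_{\gamma_r}M_{z_1\circ\gamma_r}^*R_{\gamma_r}^{-1},
\]
together with the strong continuity of $C_r$ and $C_r^*$, show that $B_r$ is
a norm continuous path in $\T$ with real symbols.

Let $Y_r=JC_rJ^{-1}C_{-r}$, a locally bounded family on $A^2_s$. The maps
$J^{\pm1}$ act continuously on the holomorphic functions on any ball centered
at $0$. So for $g\in\Hol$ we may differentiate, obtaining
$\frac d{dr}Y_rg=Y_rB_rg$. Hence $Y_r=I+\int_0^rY_vB_v\,dv$. Iterating this
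equation expresses $Y_r$ as a norm convergent series in $\T$, and
\[
\sigma(Y_r)=\exp\int_0^r\sigma(B_v)\,dv>0 .
\]
It follows that
$[JC_rJ^{-1}]=\sigma(Y_r)h_{\gamma_r}^{s/2}[U_{\gamma_r}]$. This is a polar
decomposition, and its uniqueness shows that $J$ intertwines the two
operators $U_{\gamma_r}$ modulo $\K$.
\end{proof}

\section{Dense Groups}

\subsection{The full crossed product}
The Jacobian of $\gamma$ on $\Sp$ is $h_\gamma^{-d}$. The quasi-regular
representation on $L^2(\Sp)$, with normalized measure, is therefore
$\pi(\gamma^{-1})f=h_\gamma^{-d/2}\,f\circ\gamma$. Together with the
multiplication operators it forms a covariant representation. Put
\[
\Omega=\{\gamma\in G:\ip{\pi(\gamma)1}1>9/10\},\qquad
x_F=\frac1{2|F|}\sum_{\gamma\in F}(u_\gamma+u_\gamma^*).
\]
Then $\Omega$ is a symmetric open neighborhood of the identity, and in the
full crossed product
\begin{equation}\label{E:full}
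\|x_F\|>9/10\qquad\text{for every nonempty finite }F\subset\Gamma\cap\Omega .
\end{equation}

\begin{proof}[Proof of Theorems~\ref{T:disk} and~\ref{T:ball}]
The assertions about the inclusion $\T\subset\cg$ follow from
Propositions~\ref{P:image}, \ref{P:disk} and~\ref{P:ball}, and, for finite
groups, from the result of \cite{SA} stated in the introduction.

Suppose $\Gamma$ is not dense. If it is Zariski dense, it is discrete. If
$d=1$ and $\Gamma$ is not discrete, it normalizes the Lie algebra of its
closure, a nonzero proper subalgebra of $\mathfrak{sl}_2(\R)$, and so
$\Gamma$ is solvable. In each case Theorem~\ref{T:amen} gives (2). It also
gives (3), since an extension of nuclear algebras is nuclear.

Suppose $\Gamma$ is dense, and choose a dense free subgroup by
Theorem~\ref{T:bg}. Its intersection with $\Omega$ is dense in $\Omega$, so
it contains a pair $F$ of non-commuting elements. This pair freely generates
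a free group, and Kesten's computation \cite{K} gives
$\|x_F\|_r=\sqrt3/2<9/10$. By \eqref{E:full}, $\psi\varphi$ is not injective,
so (2) fails. By Theorem~\ref{T:amen}, the quotient $C(\Sp)\rtimes_r\Gamma$
of $\cg$ is not nuclear, so (3) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:exotic}(a)]
By Theorem~\ref{T:weights} we may take $t=d$, so that $A^2_t$ is the Hardy
subspace of $L^2(\Sp)$. The compression of $\pi(\gamma^{-1})$ to this
subspace is $C_\gamma$ followed by the Toeplitz operator with symbol
$h_\gamma^{-d/2}$. Its class is thus $[U_\gamma]=\varphi(u_{\gamma^{-1}})$.
For the set $F$ provided by Theorem~\ref{T:bis} we get
$\|\varphi(x_F)\|\le\|\pi(x_F)\|_e\le1/2$. By \eqref{E:full}, $\varphi$ is
not isometric, and hence not injective.
\end{proof}

The hypothesis of Theorem~\ref{T:bis} is invariant under conjugation. Both
$PSL_2(\Z[1/p])\subset PSL_2(\R)$ and the group of algebraic points of $G$
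are dense. So this argument shows that $\varphi$ is not injective in part (b)
as well.

\subsection{The reduced crossed product}
Take $d=t=1$, and pass to the upper half-plane, with $i$ as the origin. Then
$G=PSL_2(\R)$, and the inner product of $H^2$ is integration of boundary
values against $d\nu=dx/\pi(1+x^2)$. Let $\Gamma_p=SL_2(\Z[1/p])$. The rest
of Theorem~\ref{T:exotic} follows from the next estimate.

\begin{prop}\label{P:theta}
There are a compact set $E\subset SL_2(\R)$ and constants $c,C>0$ with the
following property. For each $q=p^k$, $k\ge1$, there are a finite set
$F_q\subset\Gamma_p\cap E$ and unimodular scalars $\epsilon_\gamma$ such that
\[
\Big\|\sum_{\gamma\in F_q}\epsilon_\gamma C_\gamma\Big\|_e\ge c\,q^{3/2},
\qquad
\Big\|\sum_{\gamma\in F_q}\lambda_\gamma\Big\|\le Ck^2q .
\]
Here $\lambda$ is the regular representation of either $\Gamma_p$ or
$\Gamma_p/\{\pm1\}$.
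\end{prop}

Let $\Lambda\subset SL_2(\Z)$ be the principal congruence subgroup of level
$2$, and write $j_\gamma(\tau)=\gamma_{21}\tau+\gamma_{22}$. The function
$\theta(\tau)=\sum_{n\in\Z}e^{\pi in^2\tau}$ obeys the classical law
\begin{equation}\label{E:modular}
\theta(\eta\tau)=\omega_\eta\,j_\eta(\tau)^{1/2}\theta(\tau),\qquad
\eta\in\Lambda,
\end{equation}
where the square root is holomorphic and $|\omega_\eta|=1$. For $y>0$ the
function $\theta_y(\tau)=\theta(\tau+iy)$ is bounded and holomorphic. Since
$\int e^{i\xi x}d\nu=e^{-|\xi|}$,
\[
\|\theta_y\|^2=\sum_{n,l}e^{-\pi y(n^2+l^2)}e^{-\pi|n^2-l^2|}
=(2/y)^{1/2}+O(1)\qquad(y\to0),
\]
the main term coming from $n=\pm l$. The unit vectors
$g_y=\theta_y/\|\theta_y\|$ therefore tend to zero pointwise, and hence
weakly. For positive integers $q$ and $m\in\Z$ put
\[
\beta_{q,m}=\begin{pmatrix}1/q&2m/q\\0&q\end{pmatrix}.
\]

\begin{lem}\label{L:limit}
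For $\gamma\in\Lambda\beta_{q,m}$, the limit
$\ell(\gamma)=\lim_{y\to0}\ip{C_\gamma g_y}{g_y}$ exists, and
\[
|\ell(\gamma)|\ge q^{-1/2}\int_\R
\Big(\frac{|j_\gamma|}{1+j_\gamma^2}\Big)^{1/2}d\nu .
\]
\end{lem}

\begin{proof}
Write $j=j_\gamma$ and $\Psi(\tau)=\theta((\tau+2m)/q^2)$. By
\eqref{E:modular},
\[
\theta(\gamma\tau)=\omega q^{-1/2}j(\tau)^{1/2}\Psi(\tau),\qquad|\omega|=1 .
\]
Fix a smooth function $0\le\chi\le1$ with compact support in
$\{x\in\R:j(x)\ne0\}$. Implied constants may depend on $\gamma$ and $\chi$.
On the support of $\chi$,
\[
\gamma^{-1}(\gamma x+iy)=x+iy\,j(x)^2+O(y^2).
\]
At heights comparable to $y$ we have $\Psi=O(y^{-1/2})$ and
$\Psi'=O(y^{-3/2})$. Consequently
\begin{equation}\label{E:approx}
\theta_y(\gamma x)=\omega q^{-1/2}j(x)^{1/2}\Psi(x+iy\,j(x)^2)+O(y^{1/2}).
\end{equation}
The product $\Psi(x+iy\,j(x)^2)\overline{\theta_y(x)}$ equals
\[
\sum_{n,l}e^{2\pi in^2m/q^2}\,e^{-\pi y(l^2+n^2j(x)^2/q^2)}\,
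e^{\pi i(n^2-q^2l^2)x/q^2}.
\]
Integrate this against $\chi j^{1/2}d\nu$. On the support of $\chi$, the
function $e^{-Aj(x)^2}$ and its first two derivatives are bounded uniformly
in $A\ge0$. Two integrations by parts show that a term with $n\ne\pm ql$
contributes $O((n-ql)^{-2}(n+ql)^{-2})$, and these contributions sum to
$O(1)$. The terms with $n=\pm ql$ add up to
\[
2\sum_le^{-\pi yl^2(1+j^2)}-1=2y^{-1/2}(1+j^2)^{-1/2}+O(1).
\]
Using \eqref{E:approx} and dividing by $\|\theta_y\|^2$, we obtain
\begin{equation}\label{E:cutoff}
\lim_{y\to0}\int\chi\,(g_y\circ\gamma)\,\overline{g_y}\,d\nu
=\omega q^{-1/2}\int\chi\,j^{1/2}\Big(\frac2{1+j^2}\Big)^{1/2}d\nu .
\end{equation}

The case $q=1$, $\gamma=I$ says that
$\int\chi|g_y|^2d\nu\to\int\chi\,d\nu$. By Cauchy--Schwarz,
\[
\limsup_{y\to0}\Big|\int(1-\chi)(g_y\circ\gamma)\,\overline{g_y}\,d\nu\Big|
\le\|C_\gamma\|\Big(1-\int\chi\,d\nu\Big)^{1/2}.
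\]
Letting $\chi$ increase to $1$ almost everywhere, we see that
\eqref{E:cutoff} holds with $\chi=1$. The boundary values of $j^{1/2}$ lie on
two perpendicular rays. Hence the modulus of the resulting integral is at
least $2^{-1/2}$ times the integral of the modulus.
\end{proof}

\begin{lem}\label{L:count}
There is a compact set $E=E^{-1}\subset SL_2(\R)$ such that, for every $q$,
the coset $\Lambda\beta_{q,m}$ meets $E$ for at least $q^2/4$ integers $m$
with $0\le2m<q^2$. These cosets are distinct, also modulo $\pm1$.
\end{lem}

\begin{proof}
The rows of $\beta_{q,m}$ span the unimodular lattice of vectors
$q^{-1}(x,2mx+q^2x')$, $x,x'\in\Z$. Call $m$ bad if this lattice has a
nonzero vector with both coordinates at most $1/4$ in modulus. In that case
$2mx\equiv z\pmod{q^2}$ for some integers $1\le x\le q/4$ and $|z|\le q/4$.
Fix $x$ and put $e=\gcd(x,q^2)$. Then $z$ is a multiple of $e$, so it takes
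at most $q/(2e)+1$ values, each of which allows $e$ residues $2m$ modulo
$q^2$. So $x$ accounts for at most $q/2+e\le3q/4$ bad values. Altogether at
most $3q^2/16$ values are bad, and at least $q^2/4$ are not.

By Mahler's compactness criterion, for the remaining $m$ the coset
$SL_2(\Z)\beta_{q,m}$ meets a compact set independent of $q$. Since $\Lambda$
has finite index, the same holds for $\Lambda\beta_{q,m}$ with a larger
compact set. Finally, $\beta_{q,m}\beta_{q,m'}^{-1}$ is translation by
$2(m-m')/q^2$, which is not an integer when $m\ne m'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:theta}]
Form $F_q$ by choosing one element of $E$ from each coset provided by
Lemma~\ref{L:count}. The integral in Lemma~\ref{L:limit} is a positive
continuous function of $\gamma\in SL_2(\R)$, so it is at least some
$\delta>0$ on $E$. Choose $\epsilon_\gamma$ with
$\epsilon_\gamma\ell(\gamma)=|\ell(\gamma)|$. Since $g_y\to0$ weakly,
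\[
\Big\|\sum_{\gamma\in F_q}\epsilon_\gamma C_\gamma\Big\|_e
\ge\sum_{\gamma\in F_q}|\ell(\gamma)|\ge\frac\delta4\,q^{3/2}.
\]

For the second estimate we apply the usual Schur test on the $(p+1)$-regular
tree of $SL_2(\mathbb Q_p)$; see \cite[Chapter II]{Se} for this tree. The
stabilizer in $\Gamma_p$ of the base vertex $o$ is $SL_2(\Z)$. The elements
of $F_q$ and $F_q^{-1}$ have entries in $p^{-k}\Z$, so they move $o$ a
distance at most $2k$.

Fix an end of the tree, and let $w$ be a positive function on the vertices
which is multiplied by $p^{1/2}$ at each step toward that end. A geodesic of
length $n$ from a vertex $v$ takes $i$ steps toward the end and then $n-i$
steps away from it, for some $0\le i\le n$. Given $i$, there are at most
$p^{n-i}$ endpoints, each of weight $p^{i-n/2}w(v)$. Hence
\[
\sum_{\operatorname{dist}(v,v')\le2k}w(v')
\le\sum_{n=0}^{2k}(n+1)p^{n/2}w(v)\le(2k+1)^2q\,w(v).
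\]
Let $L$ be the cardinality of the finite set $E^2\cap SL_2(\Z)$. At most $L$
elements of $F_q$ send $o$ to any given vertex, and likewise for $F_q^{-1}$.
So for $\eta\in\Gamma_p$ and either sign,
\[
\sum_{\gamma\in F_q}w(\eta\gamma^{\pm1}o)\le L(2k+1)^2q\,w(\eta o).
\]
The Schur test with weight $\eta\mapsto w(\eta o)$ bounds the sum of the
right translations by elements of $F_q$, on $\ell^2(\Gamma_p)$ or
$\ell^2(\Gamma_p/\{\pm1\})$, by $L(2k+1)^2q$. The right and left regular
representations are equivalent, so this is the required estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:exotic}(b)]
The group $\Gamma$ is dense, so $\cg=\tg$ by Proposition~\ref{P:ball}, and we
have seen that $\varphi$ is not injective. To treat $\psi$ we may take $t=1$,
by Theorem~\ref{T:weights}.

Let $d=1$ and $\Gamma\supset PSL_2(\Z[1/p])$, and put
$Z_q=\sum_{\gamma\in F_q}\epsilon_\gamma C_\gamma$. In a reduced crossed
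product one has
$\|\sum f_\gamma u_\gamma\|_r\le\|\sum\|f_\gamma\|_\infty\lambda_\gamma\|$,
and the last norm may be computed in any subgroup containing the support. The
functions $h_\gamma$ are uniformly bounded for $\gamma\in E$. Therefore
\[
\|\psi([Z_q])\|
=\Big\|\sum_{\gamma\in F_q}\epsilon_\gamma h_\gamma^{1/2}u_{\gamma^{-1}}\Big\|_r
\le C'k^2q,\qquad\|[Z_q]\|\ge c\,q^{3/2}.
\]
Letting $k\to\infty$ shows that $\psi$ is not isometric, and hence not
injective. Conjugating the subgroup by a fixed element of $G$ conjugates
$Z_q$ by a fixed invertible operator, and changes only the constants.

Finally let $d\ge2$ and $\Gamma=G$. The group $SU(1,1)\cong SL_2(\R)$ embeds
in $G$ through the maps
\[
(z_1,z')\mapsto\Big(\frac{az_1+b}{\bar bz_1+\bar a},\
\frac{z'}{\bar bz_1+\bar a}\Big),\qquad|a|^2-|b|^2=1 .
\]
Define $Z_q$ using this embedding. The functions of $z_1$ alone form an
isometric copy of $H^2(\D)$ in $A^2_1$, on which $Z_q$ acts as before. So the
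lower bound persists. The upper bound follows as above from
Proposition~\ref{P:theta}, now applied to $\Gamma_p$ itself.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} J.~Aguilar and J.~M. Combes, \emph{A class of analytic
perturbations for one-body Schr\"odinger Hamiltonians}, Comm. Math. Phys.
\textbf{22} (1971), 269--279.

\bibitem{AL} A.~Antonevich and A.~Lebedev, \emph{Functional differential
equations I: $C^*$-theory}, Longman, 1994.

\bibitem{AS} R.~J. Archbold and J.~S. Spielberg, \emph{Topologically free
actions and ideals in discrete $C^*$-dynamical systems}, Proc. Edinburgh
Math. Soc. \textbf{37} (1994), 119--124.

\bibitem{BIS} R.~Boutonnet, A.~Ioana and A.~Salehi Golsefidy, \emph{Local
spectral gap in simple Lie groups and applications}, Invent. Math.
\textbf{208} (2017), 715--802; arXiv:1503.06473.

\bibitem{BG} E.~Breuillard and T.~Gelander, \emph{On dense free subgroups of
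Lie groups}, J. Algebra \textbf{261} (2003), 448--467; see also
\emph{On dense free subgroups of Lie groups --- revisited}, arXiv:2605.20568.

\bibitem{BO} N.~P. Brown and N.~Ozawa, \emph{$C^*$-algebras and
finite-dimensional approximations}, Amer. Math. Soc., 2008.

\bibitem{CG} Y.~Carri\`ere and \'E.~Ghys, \emph{Relations d'\'equivalence
moyennables sur les groupes de Lie}, C. R. Acad. Sci. Paris S\'er. I
\textbf{300} (1985), 677--680.

\bibitem{J1} M.~T. Jury, \emph{$C^*$-algebras generated by groups of
composition operators}, Indiana Univ. Math. J. \textbf{56} (2007),
3171--3192; arXiv:math/0509614.

\bibitem{J2} M.~T. Jury, \emph{The Fredholm index for elements of
Toeplitz-composition $C^*$-algebras}, Integral Equations Operator Theory
\textbf{58} (2007), 341--362.

\bibitem{K} H.~Kesten, \emph{Symmetric random walks on groups}, Trans. Amer.
Math. Soc. \textbf{92} (1959), 336--354.

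\bibitem{KMM} T.~L. Kriete, B.~D. MacCluer and J.~L. Moorhouse,
\emph{Toeplitz-composition $C^*$-algebras}, J. Operator Theory \textbf{58}
(2007), 135--156.

\bibitem{M} J.~Moorhouse, Ph.D. thesis, University of Virginia, 2003.

\bibitem{P} G.~Prasad, \emph{$\R$-regular elements in Zariski-dense
subgroups}, Quart. J. Math. Oxford \textbf{45} (1994), 541--545.

\bibitem{Q} K.~S. Quertermous, \emph{Fixed point composition and
Toeplitz-composition $C^*$-algebras}, J. Funct. Anal. \textbf{265} (2013),
743--764.

\bibitem{R} W.~Rudin, \emph{Function theory in the unit ball of
$\mathbb C^n$}, Springer, 1980.

\bibitem{SA} M.~Salehi Sarvestani and M.~Amini, \emph{The $C^*$-algebra
generated by irreducible Toeplitz and composition operators}, Rocky Mountain
J. Math. \textbf{47} (2017), no.~4; arXiv:1408.1057, Section~5.

\bibitem{Se} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{Sh} G.~Shimura, \emph{On modular forms of half integral weight},
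Ann. of Math. \textbf{97} (1973), 440--481.

\bibitem{Z} R.~J. Zimmer, \emph{Amenable actions and dense subgroups of Lie
groups}, J. Funct. Anal. \textbf{72} (1987), 58--64.

\end{thebibliography}
\end{document}
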